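\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lie}{{\cal L}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\large Multiple Hamiltonian Structures}
\centerline{\large for the exceptional Toda lattices}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip
{\it We determine which of the nonperiodic Toda lattices associated with simple Lie algebras have their integrals generated by a nondegenerate Poisson pair with meromorphic coefficients. The $G_2$ system has an infinite hierarchy of compatible polynomial brackets, of degrees $3,9,15,\dots$, which does not contain the usual symplectic bracket. For $F_4$, $E_6$, $E_7$ and $E_8$ a Lenard chain contains at most two independent integrals, and this bound is attained. For every simple Lie algebra we also construct polynomial master symmetries and find, up to trivial brackets, all invariant brackets compatible with the symplectic one.}

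\section{INTRODUCTION}

Bogoyavlensky \cite{bog76} and Kostant \cite{kos79} attached an integrable system of Toda type to every simple Lie algebra. For the classical Toda lattice, a hierarchy of compatible Poisson brackets was obtained by Damianou \cite{dam90} from master symmetries, and by Das and Okubo \cite{das} and Fernandes \cite{fer93} from a recursion operator. Faybusovich and Gekhtman \cite{fg} described it in spectral coordinates.

In \cite[Theorem 8]{dam94} Damianou treated the systems of type $B_l$. He found a cubic bracket $\pi_3$ compatible with the symplectic bracket $\pi_1$, and hence a recursion operator and a hierarchy $\pi_1,\pi_3,\pi_5,\dots$. He expected similar results for the other simple Lie algebras. Type $C_l$ was settled in \cite{dam00,ndc} and type $D_l$ in \cite{dk}. The review \cite{dam04} lists the exceptional algebras as an open problem. More recently Tsiganov \cite{tsi} computed the bivectors, quadratic in the momenta, which are preserved by the $G_2$ flow. The new Poisson tensor that he singled out is incompatible with $\pi_1$.

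In this paper we solve the problem for all brackets with meromorphic coefficients. This class includes every bracket that is polynomial or rational in the Flaschka variables. The answer depends only on the Weyl group: the integrals are generated by a nondegenerate Poisson pair exactly when the Weyl group acts by monomial matrices in some complex basis. This holds for $G_2$, and fails for $F_4$, $E_6$, $E_7$ and $E_8$.

Obstructions to bi-Hamiltonian structures near compact Liouville tori were found by Brouzet, Molino and Turiel \cite{bmt} and Fernandes \cite{fer94}; see also \cite{bb}. The invariant Poisson tensors near such tori were classified by Bogoyavlenskij \cite{bog96}. The real Toda lattice has no compact tori, but the complex one does, and we use the ideas of these authors there. Their conditions can always be met locally for our systems. The obstruction that we find is global and comes from the Weyl group.

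\smallskip
Section II contains the definitions and the known results that we use.

In section III we give a formula for the angle variables and deduce that every Toda lattice has polynomial master symmetries (Theorem 1).

In section IV we construct the polynomial hierarchies (Theorem 2). The classical cases are known. The hierarchy for $G_2$ is new, and we present it in detail.

In section V we reduce the study of invariant Poisson tensors to that of Hessian matrices on the Cartan subalgebra.

In section VI we classify the brackets compatible with $\pi_1$ (Theorem 3). It follows that the theorem of \cite{dam94} has no literal analogue for any exceptional algebra, not even for $G_2$.

In section VII we consider arbitrary pairs. We prove the classification stated above (Theorem 4) and the sharp bound for $F_4$, $E_6$, $E_7$, $E_8$ (Theorem 5).

\section{BACKGROUND}

\subsection*{Definition of the systems}

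Let $\Phi\subset\R^n$ be a reduced irreducible root system of rank $l\le n$, with simple roots $\alpha_1,\dots,\alpha_l$ and Weyl group $W$. Put $V=\C^n$, with the standard bilinear form $(\ ,\ )$, and let $V_\Phi$ be the span of the roots. We write $s_\alpha$ for the reflection in the mirror $\alpha^\perp$. The Toda lattice of $\Phi$ has Hamiltonian
\begin{equation}
H=\frac12(p,p)+\sum_{i=1}^l A_i,\qquad A_i=a_i^2=e^{(\alpha_i,q)},\qquad q,p\in V .
\end{equation}
We denote the canonical bracket by $\pi_1$. For any bracket $P$ we write $P\nabla h$ for the vector field $\{\,\cdot\,,h\}_P$. The Toda flow is $\chi=\pi_1\nabla H$.

When $n=l$, the Flaschka variables $(a,p)$ are local coordinates. This is the setting of \cite[Theorem 8]{dam94}. We allow $n>l$ because $A_l$, $G_2$, $E_6$ and $E_7$ are often written that way.

Let ${\cal G}$ be the reductive Lie algebra with Cartan subalgebra $V$ and roots $\Phi$, and let $\langle\ ,\ \rangle$ be the invariant form extending $(\ ,\ )$. Let $G$ be the simply connected group, $N_\pm$ its maximal unipotent subgroups, and ${\cal B}_\pm$ the Borel subalgebras. Choose root vectors $e_i,f_i$ with $[e_i,f_i]=\alpha_i$, and put $\epsilon=\sum e_i$. The equations of motion give
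\begin{equation}
\dot L=\Big[\sum A_if_i,\,L\Big],\qquad L=\epsilon+p+\sum A_if_i .
\end{equation}
We identify a $W$-invariant polynomial $F$ on $V$ with its invariant extension to ${\cal G}$. Let $F_1,\dots,F_n$ be basic homogeneous invariants. The integrals of the system are $I_j=F_j(L)$.

\subsection*{Poisson pairs}

A tensor is {\it admissible} if its components in the variables $(q,p)$ are meromorphic on $\C^{2n}$ and depend on $q$ only through the $(\alpha_i,q)$. The second condition is empty when $n=l$. A tensor is {\it polynomial} if its components are polynomials in $p$ and the $A_i$.

A bivector $P$ is {\it invariant} if $\Lie_\chi P=0$. A Poisson tensor $P$ is invariant if $\chi=P\nabla h$ for some $h$. It is also invariant if it is compatible with $\pi_1$ and $P\nabla H=\pi_1\nabla h$, because compatibility gives $\Lie_\chi P=-\Lie_{P\nabla H}\pi_1$. As in \cite{dam94}, a bracket is {\it trivial} if all the $I_j$ are Casimirs.

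A {\it Toda pair} is a pair $(P,Q)$ of compatible, admissible, invariant Poisson tensors with $P$ generically invertible. Its recursion operator is ${\cal R}=QP^{-1}$. A {\it Lenard chain} is a sequence $h_1,h_2,\dots$ of holomorphic functions of $I_1,\dots,I_n$, defined on some open set, such that
\begin{equation}
Q\nabla h_k=P\nabla h_{k+1}.
\end{equation}
The pair is {\it complete} if some Lenard chain contains $n$ independent functions. This is the situation in which Magri's scheme \cite{magri} proves integrability. It occurs, for instance, when ${\cal R}$ has $n$ independent eigenvalues, with $h_k=\frac1k\operatorname{tr}{\cal R}^k$.

\subsection*{Results from Lie theory}

Let $\rho\in V_\Phi$ satisfy $(\rho,\alpha_i)=1$ for all $i$. Complete $\epsilon$ to a principal triple $(\epsilon,2\rho,f)$, and put ${\cal S}=\epsilon+\ker\operatorname{ad}f$. We use the following facts.

\smallskip\noindent
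{\it i)} The map $N_-\times{\cal S}\to\epsilon+{\cal B}_-$, $(\nu,s)\mapsto\Ad(\nu)s$, is an isomorphism of varieties. So is $(F_1,\dots,F_n):{\cal S}\to\C^n$. All principal triples are conjugate \cite{kos63,kos78}.

\smallskip\noindent
{\it ii)} The $W$-invariant polynomial vector fields on $V$ are generated over $\C[V]^W$ by the $\nabla F_j$ \cite{sol}.

\smallskip\noindent
{\it iii)} Let $v_j$ be a highest weight vector of the $j$th fundamental representation, and let $\tau_j(t)$ be the coefficient of $v_j$ in $\exp(-tL(0))v_j$. The solution by factorization \cite{kos79} is
\begin{equation}\label{tau}
q(t)=q(0)+tp^\perp-\sum_j\alpha_j^\vee\log\tau_j(t),
\end{equation}
where $\alpha_j^\vee$ is the coroot and $p^\perp$ is the component of $p$ orthogonal to $\Phi$.

\smallskip\noindent
{\it iv)} The Weyl groups of types $F_4$, $E_6$, $E_7$, $E_8$ and $A_l$, $l\ge4$, are primitive: they do not permute the lines of any basis of $V_\Phi$ \cite{st}.

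\section{ANGLE VARIABLES AND MASTER SYMMETRIES}

\subsection*{Angle variables}

We use a version of Kostant's parametrization of the level sets by centralizers \cite{kos79}; compare \cite{crooks} and, for type $A$, \cite{feher}. Write $L=\Ad(\nu)s$ with $\nu\in N_-$ and $s\in{\cal S}$. Both $\nu$ and $s$ are polynomial in $p$ and $A$. For an invariant polynomial $F$ define the polynomial 1-form
\begin{equation}
\eta_F=\langle\nabla F(L),\ dq+2\,d\nu\,\nu^{-1}\rangle .
\end{equation}

\begin{proposition}
Near a point where $L$ is regular semisimple there are canonical coordinates $(\theta,\lambda)\in V\times V$ such that, for every invariant $F$,
\begin{equation}\label{angle}
F(L)=F(\lambda),\qquad(\nabla F(\lambda),d\theta)=\eta_F .
\end{equation}
The level set of $(I_1,\dots,I_n)$ through such a point, in the space of $(A,p)\in(\C^*)^l\times V$, is connected.
\end{proposition}

\pf Let $x\mapsto x^T$ be the anti-automorphism of ${\cal G}$, and of $G$, that fixes $V$ and exchanges $e_i$ with $f_i$. It preserves the invariant polynomials, and $\Ad(\exp q)L=L^T$. Choose $c\in G$ taking $(\epsilon,2\rho,f)$ to the principal triple $(\epsilon^T,-2\rho,f^T)$. Then $\Ad(c)s=s^T$, since both sides lie in ${\cal S}^T$ and have the same invariants. Therefore
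\[
g=c^{-1}\nu^T\exp(q)\,\nu
\]
centralizes $s$. Locally we may write $s=\Ad(k)\lambda$ with $\lambda\in V$ regular. Then $g=k\exp(\theta)k^{-1}$ with $\theta\in V$.

We compute $\langle\nabla F(s),g^{-1}dg\rangle$ in two ways. The second expression for $g$ gives $(\nabla F(\lambda),d\theta)$, because the terms containing $dk$ cancel. The first gives
\[
\langle\nabla F(L),\ \Ad(\exp(-q))(d\nu\,\nu^{-1})^T+dq+d\nu\,\nu^{-1}\rangle .
\]
This equals $\eta_F$, since $\Ad(\exp q)\nabla F(L)=(\nabla F(L))^T$.

Now take $F=\frac12(\lambda,\lambda)$. If $\nu=\exp(\sum c_if_i+\cdots)$, then $p=p^\perp-\sum c_i\alpha_i$ and $\langle L,d\nu\,\nu^{-1}\rangle=\sum dc_i$. Hence
\begin{equation}\label{liou}
(\lambda,d\theta)=(p,dq)-2(\rho,dp),
\end{equation}
and $(\theta,\lambda)$ are canonical coordinates.

Finally, fix $s$. Its centralizer is conjugate to $\exp V$. The elements $g$ of the centralizer for which $cg=\nu_1\exp(q)\nu$, with $\nu_1\in N_+$ and $\nu\in N_-$, form the complement of a proper analytic subset. This set is connected. For such $g$ the element $L=\Ad(\nu)s$ lies in $\epsilon+{\cal B}_-$, while $\Ad(\exp q)L$ lies in $\epsilon^T+{\cal B}_+$. So $L$ has the form (2). By the first part of the proof, the continuous map $g\mapsto L$ is onto the level set. \eop

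In these coordinates $H=\frac12(\lambda,\lambda)$ and $\chi=\sum\lambda_j\,\partial/\partial\theta_j$.

\subsection*{Construction of master symmetries}

\begin{theorem}
Let $v$ be a $W$-invariant polynomial vector field on $V$. Then $X_v=\sum v_j(\lambda)\,\partial/\partial\lambda_j$ extends to a polynomial vector field on the phase space. We have $[[X_v,\chi],\chi]=0$ and $[X_v,X_{v'}]=X_{[v,v']}$.
\end{theorem}

\pf By (\ref{angle}), $X_{\nabla F}=-\pi_1\eta_F$, which is polynomial. The general case follows from fact {\it ii)}. The relations are immediate in the coordinates $(\theta,\lambda)$. \eop

For $v=\lambda$, equation (\ref{liou}) gives the Euler field of the Flaschka variables,
\[
X_0=\sum a_i\frac{\partial}{\partial a_i}+\sum p_j\frac{\partial}{\partial p_j}
\qquad\text{(more precisely, } X_0q=2\rho,\ X_0p=p\text{)}.
\]

\section{POLYNOMIAL HIERARCHIES}

\subsection*{Monomial Weyl groups}

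We call $W$ {\it monomial} if it permutes the lines of some basis of $V$. In each of the following cases there are linear coordinates $x_1,\dots,x_n$ on $V$ and an integer $m$ such that $W$ permutes the $x_i^m$.

\smallskip\noindent
(a) Type $A_l$ with $n=l+1$: the standard coordinates, $m=1$.

\noindent
(b) Types $B_l$, $C_l$, $D_l$ with $n=l$, including $A_1=B_1$ and $A_3=D_3$: the standard coordinates, $m=2$.

\noindent
(c) Types $A_2$ and $G_2$ with $n=2$: $x_{1,2}=(\lambda_1\pm\sqrt{-1}\lambda_2)/\sqrt2$, where $\lambda_2=0$ is a mirror, and $m=3$ and $6$ respectively.

\smallskip
For larger $n$ we append orthonormal coordinates on the remaining directions. These describe free particles.

There are no other monomial cases. Indeed, one orbit of lines must span a subspace containing $V_\Phi$. If this orbit has $l$ lines, fact {\it iv)} leaves only (b) and (c). If it has more, its span contains a nonzero invariant vector, all of whose coordinates are nonzero. After rescaling the basis, $W$ is a transitive permutation group generated by transpositions. So $\Phi$ has type $A_l$ and $n>l$.

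\subsection*{The hierarchies}

Put $\varphi_i=x_i(\theta)$, so that $\chi=\sum x_i\,\partial/\partial\varphi_i$. Define
\begin{equation}
\Pi_j=\sum_i x_i^{j-1}\frac{\partial}{\partial\varphi_i}\wedge\frac{\partial}{\partial x_i},\qquad
X_k=\sum_i x_i^{k+1}\frac{\partial}{\partial x_i},\qquad
h_r=\frac1r\sum_i x_i^r ,
\end{equation}
and $h_0=\sum\log x_i$. Let $j_0=1$ in cases (a) and (b), and $j_0=3$ in case (c).

\begin{theorem}
Suppose that $W$ is monomial. Let $j$ run through $j_0,j_0+m,j_0+2m,\dots$, let $k,k'$ be nonnegative multiples of $m$, and let $r$ be any multiple of $m$.

\smallskip\noindent
i) The $\Pi_j$ are pairwise compatible invariant Poisson tensors. They are polynomial, and $\Pi_j$ is homogeneous of degree $j$ in the Flaschka variables.

\smallskip\noindent
ii) The $X_k$ are polynomial master symmetries, and $[X_k,X_{k'}]=(k'-k)X_{k+k'}$.

\smallskip\noindent
iii) $\Lie_{X_k}\Pi_j=(j-k-2)\Pi_{j+k}$, and $X_k(h_r)=(r+k)h_{r+k}$ for $r>0$.

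\smallskip\noindent
iv) The $I_i$ are in involution with respect to every $\Pi_j$, and
\[
\Pi_{j+m}\nabla h_r=\Pi_j\nabla h_{r+m},\qquad \chi=\Pi_j\nabla h_{3-j}.
\]
v) The recursion operator $\Pi_{j+m}\Pi_j^{-1}$ has the $n$ independent eigenvalues $x_i^m$.
\end{theorem}

\pf In the coordinates $(\varphi,x)$ each tensor is a sum of $n$ terms, and each term lives on its own plane $(\varphi_i,x_i)$. All the identities are checked on one plane, where every bivector is Poisson. It remains to prove that the tensors are globally defined and polynomial.

For $X_k$ this is Theorem 1. By {\it iii)}, $\Pi_{j_0+k}$ is a multiple of $\Lie_{X_k}\Pi_{j_0}$, since $j_0-k-2\ne0$. So it suffices to consider $\Pi_{j_0}$. In cases (a) and (b), $\Pi_1=\pi_1$. In case (c) we have $H=x_1x_2$ and
$\pi_1=\partial_{\varphi_1}\wedge\partial_{x_2}+\partial_{\varphi_2}\wedge\partial_{x_1}$, so that
\begin{equation}\label{cubic}
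\Pi_3=\chi\wedge X_0-H\pi_1 .
\end{equation}
A free particle $(q_0,p_0)$ only adds the term $p_0^{j-1}\partial_{q_0}\wedge\partial_{p_0}$ to $\Pi_j$. Homogeneity is {\it iii)} with $k=0$. \eop

\subsection*{The $G_2$ Toda lattice}

Take $(\alpha_1,\alpha_1)=2$, $(\alpha_2,\alpha_2)=6$, and write $p=b_1\alpha_1+b_2\alpha_2$. Then
\[
H=b_1^2-3b_1b_2+3b_2^2+a_1^2+a_2^2,\qquad \{a_i,b_j\}_{\pi_1}=\tfrac12\delta_{ij}a_i .
\]
By (\ref{cubic}), the bracket $\Pi_3$ is given by
\begin{equation}
\begin{array}{lcl}
\{a_1,a_2\}&=&\frac12a_1a_2(5b_1-9b_2)\\[2pt]
\{a_1,b_1\}&=&\frac12a_1(b_1^2-3b_2^2+a_1^2-a_2^2)\\[2pt]
\{a_1,b_2\}&=&\frac12a_1b_2(2b_1-3b_2)+a_1a_2^2\\[2pt]
\{a_2,b_1\}&=&\frac32a_2b_1(2b_2-b_1)+a_1^2a_2\\[2pt]
\{a_2,b_2\}&=&\frac12a_2(3b_2^2-b_1^2+a_2^2-a_1^2)\\[2pt]
\{b_1,b_2\}&=&a_2^2b_1-a_1^2b_2\ .
\end{array}
\end{equation}
This bivector lies in the three-parameter family found in \cite{tsi}. Its partners come from the master symmetry $X_6=6h_6X_0+H\pi_1\eta_{h_6}$, where $h_6$ is the integral of degree six:
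\[
\Pi_9=-\tfrac15\Lie_{X_6}\Pi_3,\qquad\Pi_{15}=\Lie_{X_6}\Pi_9,\qquad\dots
\]
We obtain the bi-Hamiltonian formulation
\begin{equation}
\chi=\Pi_3\nabla\log H=\Pi_9\nabla(-h_6/H^6).
\end{equation}
All these tensors have real coefficients, and $\Pi_j\wedge\Pi_j=-H^{j-1}\pi_1\wedge\pi_1$. Since $H>0$, they are symplectic on the whole real phase space.

\section{INVARIANT POISSON TENSORS}

\subsection*{Reduction to the Cartan subalgebra}

The first step uses the monodromy of complex trajectories, in the spirit of Ziglin \cite{zig}.

\begin{lemma}
An admissible invariant tensor is unchanged by the translations $q\mapsto q+2\pi\sqrt{-1}\,\alpha_i^\vee$.
\end{lemma}

\pf The $\tau_j$ are entire functions of $(t,p,A)$. Evaluate them at $p=0$, $A_i=1$, and $A_j=0$ for $j\ne i$. There $\tau_j=1$ for $j\ne i$, and $\tau_i=\cosh(t|\alpha_i|/\sqrt2)$. Choose a loop in the $t$-plane, based at $0$, around one zero of $\tau_i$.

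For nearby initial values with all $A_j\ne0$, formula (\ref{tau}) shows that the flow along this loop is the translation of $q$ by $\pm2\pi\sqrt{-1}\,\alpha_i^\vee$. So the tensor is periodic on an open set, and therefore everywhere. \eop

A field $S$ of matrices on $V$ is {\it equivariant} if $S(w\lambda)=wS(\lambda)w^{-1}$ for $w\in W$. A field of symmetric matrices is {\it Hessian} if $(\partial_uS)v=(\partial_vS)u$ for all vectors $u,v$. This means that it is locally the matrix of second derivatives of a function.

\begin{proposition}
Let $P$ be an admissible invariant bivector. There is an equivariant meromorphic field $S_P$ of symmetric matrices on $V$ such that
\begin{equation}\label{SP}
P\nabla h=\sum_i(S_P\nabla h)_i\frac{\partial}{\partial\theta_i}
\end{equation}
for every function $h(\lambda)$. The tensor $P$ is generically invertible if and only if $S_P$ is. If it is also Poisson, then $S_P^{-1}$ is Hessian.

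Conversely, let $S$ be rational, symmetric and equivariant, with $S^{-1}$ Hessian. Then $\sum S_{ij}\,\partial_{\theta_i}\wedge\partial_{\lambda_j}$ is an invariant Poisson tensor, rational in $p$ and $A$.
\end{proposition}

\pf We first find a region filled with compact tori. At $A=0$ we have $I_j=F_j(p)$. So, for $\lambda$ in a small ball $B$ around a real regular point and for small $A$, the equations $I_j=F_j(\lambda)$ have a solution
\[
p=\lambda+\sum_\gamma c_\gamma(\lambda)e^{(\gamma,q)} ,
\]
a convergent power series in $A$ with constant term $\lambda$. The level sets are Lagrangian, so $p=\lambda+\nabla_q\sigma$, where $\sigma(\lambda,A)$ is again a convergent power series vanishing at $A=0$. Put $\vartheta=q+\nabla_\lambda\sigma$. Then $(\vartheta,\lambda)$ are canonical coordinates on a region
\[
\Omega=\{\lambda\in B,\ \operatorname{Re}(\alpha_i,\vartheta)<-C\ \text{ for all } i\}.
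\]
A translation of $q$ that preserves the $A_i$ acts as the same translation of $\vartheta$. The flow is $(\vartheta,\lambda)\mapsto(\vartheta+t\lambda,\lambda)$, and $\partial/\partial\vartheta_i=\partial/\partial\theta_i$.

By Lemma 1 and admissibility, on each set $\vartheta+\sqrt{-1}\,\R^n$ the components of $P$ are functions on a compact torus of dimension $l$. For almost every real $\lambda\in B$, the orbits in imaginary time are dense in these tori, and the fibre of $\Omega$ over $\lambda$ is not contained in the polar set of $P$. Fix such a $\lambda$.

The polar set is closed and invariant under the flow. If it met the fibre, it would contain a set $\vartheta+\sqrt{-1}\,\R^n$, and hence the whole fibre. So $P$ is holomorphic along the fibre. Because the flow is linear and unipotent, the components of $P$ are polynomials in $t$ along each orbit. They are bounded for imaginary $t$, so they are constant. By density they are constant on the tori, and hence on the fibre. The identity theorem now shows that the components of $P$ in $\Omega$ depend only on $\lambda$.

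Put $S_{ij}=\{\vartheta_i,\lambda_j\}_P$. Invariance gives
\[
0=\chi\{\vartheta_i,\lambda_j\}_P=\{\lambda_i,\lambda_j\}_P,\qquad
0=\chi\{\vartheta_i,\vartheta_j\}_P=S_{ij}-S_{ji}.
\]
This proves (\ref{SP}) in $\Omega$, with $S$ symmetric, and shows that $\det P=(\det S)^2$ in these coordinates. The Jacobi identity for $\vartheta_i,\vartheta_j,\lambda_k$ says that the fields $\sum_jS_{ij}\,\partial/\partial\lambda_j$ commute. For invertible $S$ this means that the dual coframe is closed, that is, $S^{-1}$ is Hessian.

It remains to extend $S$. By analytic continuation from $\Omega$,
\[
P\nabla I_k=\sum_j r_{kj}\,\pi_1\nabla I_j ,
\]
where the $r_{kj}$ are meromorphic functions of $(A,p)\in(\C^*)^l\times V$ that commute with all the $I_j$. By Proposition 1 they are constant on generic level sets. For fixed $A$, the polynomial map $p\mapsto(I_1,\dots,I_n)$ is finite and onto, because its leading terms are the $F_j(p)$. Taking the mean over its fibres, for generic $A$, expresses $r_{kj}$ as a meromorphic function of $I_1,\dots,I_n$. The equations $S\nabla F_k=\sum_j r_{kj}\nabla F_j$ then extend $S$ to an equivariant meromorphic field on $V$, and (\ref{SP}) holds everywhere.

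For the converse, write $S=\sum c_{jk}\nabla F_j(\nabla F_k)^T$ with $c_{jk}$ rational and $W$-invariant. The tensor is $\sum c_{jk}\,\pi_1\nabla I_j\wedge X_{\nabla F_k}$, which is rational. Invariance and the Jacobi identity follow from the computation above. \eop

Note that $S_{\pi_1}$ is the identity, and that $P$ is trivial exactly when $S_P=0$.

\subsection*{The reduced recursion operator}

For a Toda pair $(P,Q)$ put $R=S_QS_P^{-1}$. By (\ref{SP}), the Lenard relations read $\nabla h_{k+1}=R^T\nabla h_k$. Therefore {\it the number of independent functions in a Lenard chain is at most the degree of the minimal polynomial of $R$.} For a complete pair, $R$ is cyclic: each eigenvalue has a single Jordan block.

We work on an open set $V^\circ=\{\delta\ne0\}$, where $\delta\not\equiv0$ is a $W$-invariant entire function. We choose $\delta$ so that $\delta R$ is entire, and so that on $V^\circ$ the matrices $S_P^{\pm1}$ and $S_Q$ are holomorphic and the Jordan type of $R$ is constant. We shrink $V^\circ$ when further ranks must be constant.

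A distribution $K$ is {\it flat} if $\partial_uv\in K$ for all sections $u,v$ of $K$. Its leaves are then open subsets of affine subspaces. An intersection of flat distributions is flat.

Let $y$ be a local eigenvalue of $R$, let $E$ be its spectral projector, and let $\mu$ be the size of its largest Jordan block. Put
\[
C_k=S_P^{-1}(R-y)^{k-1}E,\qquad k\ge1 .
\]

\begin{lemma}
i) If $y$ is not constant, then $C_\mu=\phi\,\nabla y(\nabla y)^T$ for a function $\phi\not\equiv0$. If moreover $\mu\ge2$, then
\begin{equation}\label{sff}
\partial_v(\phi\nabla y)=(\mu-1)C_{\mu-1}v\qquad\text{for } v\perp\nabla y .
\end{equation}
ii) The distribution $\ker C_k$ is flat if $k=1$, or if $y$ is constant, or if $R$ is cyclic.
\end{lemma}

\pf Apply Proposition 2 to $zP-Q$. The matrix $(zS_P-S_Q)^{-1}=S_P^{-1}(z-R)^{-1}$ is symmetric and Hessian for generic $z$. Its principal part at $z=y$ is $\sum_kC_k(z-y)^{-k}$. Hence the $C_k$ are symmetric, and for each $k\ge1$ the expression
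\begin{equation}\label{cod}
(\partial_uC_k)w+(k-1)\,dy(u)\,C_{k-1}w
\end{equation}
is symmetric in $u$ and $w$.

For $k=\mu+1$ this says that $dy(u)C_\mu w=dy(w)C_\mu u$, which gives the form of $C_\mu$. Substituting that form in (\ref{cod}) with $k=\mu$ gives (\ref{sff}).

Let $u,v$ be sections of $\ker C_k$, $k\le\mu$. Then $dy(u)=0$, by {\it i)}. Differentiating $C_ku=C_kv=0$ and pairing (\ref{cod}) with $v$, we find
\[
(w,C_k\partial_uv)=-(k-1)\,dy(w)\,(v,C_{k-1}u)\qquad\text{for all } w.
\]
The right side vanishes if $k=1$ or $dy=0$. If $R$ is cyclic, then $\ker C_k\subset\ker C_\mu=\operatorname{Im}(R-y)$. Writing $u=(R-y)u'$, we get $(v,C_{k-1}u)=(C_kv,u')=0$. \eop

Two consequences will be used. First, every sum of generalized eigenspaces of $R$ is flat, being an intersection of kernels $\ker C_1$. Second, if $R$ is cyclic then every $R$-invariant distribution is flat, being an intersection of kernels $\ker C_k$.

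\section{BRACKETS COMPATIBLE WITH THE SYMPLECTIC BRACKET}

In this section $n=l\ge2$. We make no assumption on the second bracket's rank, degree or spectrum.

\begin{lemma}
An equivariant meromorphic Hessian field $M$ of nilpotent matrices is zero.
\end{lemma}

\pf The entries of $M$ are harmonic, since $\Delta M_{ij}=\partial_i\partial_j\operatorname{tr}M=0$. Let $\alpha$ be a root and $x=(\alpha,\lambda)/|\alpha|$. If $g=x^kg_0+\cdots$ has order $k$ along the mirror $x=0$, then $\Delta g=k(k-1)x^{k-2}g_0+\cdots$. So a nonzero harmonic function has order $0$ or $1$.

Thus $M$ is holomorphic at generic points of the mirror, and it commutes with $s_\alpha$ there. So $\alpha$ is an eigenvector, and $M\alpha=0$ on the mirror. The harmonic function $(\alpha,M\alpha)$ is even in $x$ and vanishes at $x=0$, so it is identically zero. Then $\partial_\alpha(M\alpha)=\nabla(\alpha,M\alpha)=0$, and therefore $M\alpha=0$ everywhere. The roots span $V$. \eop

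\begin{theorem}
Let $n=l\ge2$, and let $Q$ be a meromorphic invariant Poisson tensor compatible with $\pi_1$. Then one of the following holds.

\smallskip\noindent
i) $Q$ is a constant multiple of $\pi_1$ plus a trivial bracket.

\smallskip\noindent
ii) $\Phi$ has type $B_l$, $C_l$ or $D_l$ (including $A_3=D_3$), and $S_Q=\operatorname{diag}(\psi(x_i^2))$. Here $\psi$ is meromorphic on $\C$, and the $x_i$ are orthonormal coordinates in which $W$ acts by signed permutations.

\smallskip\noindent
In particular, only i) occurs for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.
\end{theorem}

\pf Take $P=\pi_1$, so that $R=S_Q=:S$. Expanding the Hessian matrix $(z-S)^{-1}$ at $z=\infty$ shows that $S$ and $S^2$ are Hessian. Since $\partial_kS_{ij}$ is totally symmetric, the condition on $S^2$ says that $(\partial_iS)S$ is symmetric. So $S$ commutes with its derivatives, and for each spectral projector
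\[
dE=\frac1{2\pi\sqrt{-1}}\oint(z-S)^{-2}\,dS\,dz=0 .
\]
The generalized eigenspaces of $S$ are therefore constant. They form an orthogonal decomposition of $V$, and $W$ permutes them transitively because $V$ is irreducible.

Suppose that there are several. Some reflection moves one of them to another, which is possible only if they are lines. So $W$ acts by signed permutations in orthonormal coordinates $x_i$. An irreducible reflection group of this kind is $W(B_l)$ or $W(D_l)$. The matrix $S$ is diagonal and Hessian, so its $i$th entry depends only on $x_i$. Equivariance gives {\it ii)}.

Suppose now that there is a single eigenvalue $y$. It is meromorphic and $W$-invariant, and $C_k=(S-y)^{k-1}$. If $y$ is constant, Lemma 3 gives $S=y$, which is {\it i)}.

We show that $y$ must be constant. Otherwise $C_\mu=\phi\nabla y(\nabla y)^T$ has rank one. So $\mu\ge2$, the matrix $C_\mu$ is nilpotent, and $(\nabla y,\nabla y)=0$.

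Let $\mu\ge3$ and put $M=\Hess y$. Then $M\nabla y=0$ and $MV\subset(\nabla y)^\perp$. By (\ref{sff}), $\phi M$ acts on $(\nabla y)^\perp/\C\nabla y$ as the nilpotent operator $(\mu-1)(S-y)^{\mu-2}$. So $M$ is nilpotent, and $M=0$ by Lemma 3. Then $y$ is affine and $W$-invariant, hence constant, a contradiction.

Let $\mu=2$. By (\ref{sff}), the equivariant vector $\xi=\lambda-\phi\nabla y$ is locally constant on the level sets of $y$. For a root $\alpha$, the function $g=(\alpha,\xi)$ therefore satisfies $(\nabla g,\nabla g)=0$. It is also odd under $s_\alpha$. If $g\not\equiv0$, then $g=x^kg_0+\cdots$ along the mirror with $k$ odd, and $(\nabla g,\nabla g)=k^2x^{2k-2}g_0^2+\cdots\ne0$. So $\xi=0$. But then the generic vector $\lambda=\phi\nabla y$ is isotropic, which is false. \eop

The cubic bracket of \cite[Theorem 8]{dam94} is case {\it ii)} with $\psi$ linear. So, up to trivial brackets, the solutions in case {\it ii)} are obtained by applying a function of the corresponding recursion operator to $\pi_1$.

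\section{THE SYSTEMS OF TYPE $F_4$, $E_6$, $E_7$, $E_8$}

The example of $G_2$ shows that we must also consider pairs that do not contain $\pi_1$.

\subsection*{Complete pairs}

\begin{proposition}
If the operator $R$ of a Toda pair is cyclic, then $W$ is monomial.
\end{proposition}

\pf We may assume $l\ge4$, since $W$ is always monomial when $l\le3$.

{\it Step 1: foliations by hyperplanes.} Let $K=\sum_kR^kV_\Phi$ be the smallest $R$-invariant distribution containing $V_\Phi$. It is flat. Let $\Lambda$ be the affine subspace containing one of its leaves, and put $d=\dim\Lambda$. It is $W$-stable, because its direction contains $V_\Phi$. By analytic continuation, $K$ is the tangent space of $\Lambda$ at every point of $\Lambda\cap V^\circ$.

The restriction of $R$ to $K$ is cyclic. For each of its distinct eigenvalues $y$, the distribution $(R-y)K$ is flat, and defines a local foliation of $\Lambda$ by hyperplanes. We call these hyperplanes {\it leaves}. The linear forms defining the leaves through a point are independent, since they are eigenvectors for distinct eigenvalues. By the minimality of $K$, none of them vanishes on $V_\Phi$.

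{\it Step 2: the leaves form an algebraic curve.} Let ${\cal A}$ be the space of affine functions on $\Lambda$. The hyperplanes of $\Lambda$ are the points of ${\bf P}({\cal A})$ other than $[1]$. For $\lambda\in\Lambda$ and $v$ tangent to $\Lambda$, put
\[
\Psi(\lambda,v)=\det\big(v,\ \delta Rv,\ \dots,\ (\delta R)^{d-1}v\big).
\]
This function is entire. For $\lambda\in V^\circ$ it vanishes exactly when $v$ is not a cyclic vector, that is, when $v$ is tangent to a leaf through $\lambda$.

The hyperplanes on whose tangent bundle $\Psi$ vanishes form an analytic subset of ${\bf P}({\cal A})\setminus\{[1]\}$. It consists of the leaves and of countably many hyperplanes contained in $\{\delta=0\}$. So it has dimension one. By the theorems of Remmert--Stein and Chow \cite{chirka}, the closure $\Gamma$ of its one-dimensional part is an algebraic curve. This curve is $W$-stable.

A generic hyperplane of ${\bf P}({\cal A})$ consists of the functions vanishing at a generic point $\lambda$. It meets $\Gamma$ in the leaves through $\lambda$, which are linearly independent. We conclude:
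\begin{quote}
$(*)$ a union of components of $\Gamma$, of total degree $k$, spans a subspace of ${\cal A}$ of dimension at least $k+1$.
\end{quote}
An irreducible curve of degree $k$ spans a subspace of dimension at most $k+1$, with equality only for a rational normal curve. So all components of $\Gamma$ are rational normal curves.

{\it Step 3: the action of $W$.} As a $W$-module, ${\cal A}=V_\Phi\oplus{\cal A}^W$. Let $U$ be the span of a component of degree $k$. By Step 1, $U\not\subset{\cal A}^W$. For every root, $U+s_\alpha U\subset U+\C\alpha$ has dimension at most $k+2$.

Suppose $k\ge2$. Then $k+2<2k+1$, so by $(*)$ every reflection preserves the component. Hence $U$ is $W$-stable and contains $V_\Phi$, and $k\ge l-1\ge3$. A reflection acts on $U$ with eigenspaces of dimensions $1$ and $k$. But the two eigenspaces of a nontrivial involution of a rational normal curve have dimensions differing by at most one. This is a contradiction.

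So the components are lines. Consider one $W$-orbit of them. It has $r\ge2$ elements, since its span contains $V_\Phi$. Two lines exchanged by a reflection meet, so the union of the orbit is connected. Form the incidence graph of these lines and their points of intersection. It has no cycle, because a cycle of $t$ lines spans a space of dimension at most $t$, contrary to $(*)$. So it is a tree. Its terminal vertices are lines, and by transitivity every line is terminal. Thus all $r$ lines pass through one point $[u]$, which is fixed by $W$. Necessarily $u\in{\cal A}^W$.

By $(*)$, the span of the orbit modulo $\C u$ is the direct sum of $r$ one-dimensional subspaces permuted by $W$. As a module it is the sum of $V_\Phi$ and a trivial module, and $r\le d\le n$. Adding $n-r$ trivial summands, we see that $W$ is monomial on $V$. \eop

Combining this with Theorem 2 and the list in section IV, we obtain the main result.

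\begin{theorem}
For the Toda lattice of an irreducible root system of rank $l$, with $n\ge l$ degrees of freedom, the following are equivalent.

\smallskip\noindent
i) There is a complete Toda pair.

\smallskip\noindent
ii) There is an infinite hierarchy of compatible invariant polynomial Poisson tensors, whose recursion operator has $n$ independent eigenvalues.

\smallskip\noindent
iii) The Weyl group is monomial.

\smallskip\noindent
iv) The type is $B_l$, $C_l$, $D_l$ or $G_2$, or it is $A_l$ with $l\le3$ or $n>l$.

\smallskip\noindent
In particular, the systems of type $F_4$, $E_6$, $E_7$, $E_8$ have no complete Toda pair, for any $n$.
\end{theorem}

\subsection*{The number of integrals in a Lenard chain}

From now on $n=l$ and $\Phi$ has type $F_4$, $E_6$, $E_7$ or $E_8$. The next lemma uses the classical notion of focal points of a family of affine subspaces.

\begin{lemma}
There is no $r$-valued holomorphic flat distribution $K$ on $V^\circ$, with a $W$-stable set of branches, in either of the following cases:

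\smallskip\noindent
(a) $r=1$ and $2\le\dim K<l$;

\noindent
(b) $r=2$, $l\in\{6,8\}$ and $\dim K=l/2$.
\end{lemma}

\pf Fix a branch, and let $D$ be $K$ or $K^\perp$. Call two roots {\it equivalent} if their restrictions to $D$ are linearly dependent at every point.

This relation is $W$-invariant. In case (a) this is clear. In case (b) it is invariant under the elements that take the branch to one of its analytic continuations. These form a subgroup of index at most two, which therefore contains all rotations. That suffices, because any two roots of $E_6$ or $E_8$ are fixed by a common reflection. In the same way, no root vanishes identically on $D$, since its orbit spans $V$. So the relation is an equivalence relation.

We claim that distinct simple roots are inequivalent when $\dim D\ge2$. Otherwise, let $J$ be a class of simple roots with at least two elements. It does not contain all of them. Let $\gamma\notin J$ be a simple root adjacent to some $\alpha\in J$. If $\gamma$ were orthogonal to some $\beta\in J$, then $s_\gamma\alpha\sim\beta\sim\alpha$, and so $\gamma\sim\alpha$. Hence $\gamma$ is adjacent to all of $J$. Since the Dynkin diagram is a tree, $J$ consists of end nodes attached to $\gamma$. But no node of our diagrams is attached to two end nodes. This proves the claim.

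In type $E$, any two nonproportional roots are conjugate, up to sign, to a pair of simple roots. So they too are inequivalent when $\dim D\ge2$. Choose a point $\lambda^0$ at which all these nonvanishing and independence statements hold. Put $K_0=K(\lambda^0)$ and $\Lambda=\lambda^0+K_0$. Then $s_\alpha K_0\ne K_0$ for every root $\alpha$.

Let $c$ be the codimension of $K$. Take a transversal $\lambda(t)$, $t\in\C^c$ small, with $\lambda(0)=\lambda^0$, and a holomorphic frame $v_i(t)$ of $K(\lambda(t))$. Consider the map
\[
(t,x)\mapsto\lambda(t)+\sum x_iv_i(t).
\]
Its Jacobian at $t=0$ is a nonzero polynomial $\Theta$ on $\Lambda$, of degree at most $c$.

Near a point $\lambda\in\Lambda$ with $\Theta(\lambda)\ne0$, the subspaces $K(\lambda(t))$ define a holomorphic distribution with value $K_0$ at $\lambda$. It is an analytic continuation of $K$. Its images under the stabilizer of $\lambda$ in $W$ also extend branches of $K$. Therefore {\it the orbit of $K_0$ under this stabilizer has at most $r$ elements.}

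In case (a), it follows that $\Theta$ vanishes on the $l$ distinct hyperplanes $\Lambda\cap\alpha_i^\perp$. This is impossible, since $c\le l-2$.

In case (b), the subspaces $K_0$, $s_\alpha K_0$, $s_\beta K_0$ are distinct for nonproportional roots $\alpha,\beta$. Indeed, $K_0+s_\alpha K_0=K_0+\C\alpha$, and $\alpha,\beta$ are independent on $K_0^\perp$. So $\Theta$, which has degree at most $4$, vanishes on all pairwise intersections of the hyperplanes $\Lambda\cap\alpha^\perp$. There are at least $36$ such hyperplanes, and no two are parallel.

Call one of them {\it ordinary} if $\Theta$ does not vanish identically on it. All but at most four are ordinary, and an ordinary hyperplane meets the others in at most four distinct subspaces. So at least nine of the hyperplanes contain a common subspace $Z$ of codimension two in $\Lambda$. A hyperplane not containing $Z$ meets these nine in distinct subspaces, so it is not ordinary.

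Since $\dim Z\ge1$, there is a nonzero vector orthogonal to all but at most four positive roots. We may take it real, and then dominant. It is not orthogonal to some $\alpha_i$, and hence to none of the $l\ge6$ roots obtained by summing the simple roots along the paths that start at $\alpha_i$. This is a contradiction. \eop

\begin{theorem}
Let $\Phi$ have type $F_4$, $E_6$, $E_7$ or $E_8$, and let $n=l$. For every Toda pair, $R$ has a single eigenvalue $y$, and $R-y$ has square zero and rank at most one. Consequently a Lenard chain contains at most two independent functions. This bound is attained by a pair with rational coefficients.
\end{theorem}

\pf Factor the characteristic polynomial of $R$ over the field of $W$-invariant meromorphic functions. A splitting into two coprime factors would give two complementary $W$-invariant flat distributions. One of them would contradict Lemma 4(a). So the polynomial is the $d$th power of an irreducible polynomial of degree $r$, with $rd=l$.

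Suppose $r\ge2$. Then no eigenvalue is constant, so each $C_\mu$ has rank one. If $d\le2$, this makes $R$ cyclic, contrary to Proposition 3. If $d\ge3$, then $r=2$ and $l\in\{6,8\}$, and the generalized eigenspaces contradict Lemma 4(b). So there is a single eigenvalue $y$.

If $y$ is constant and $\mu\ge2$, then $\ker C_\mu$ is flat, proper, and of dimension at least $l/2$. This contradicts Lemma 4(a). So $R$ is scalar when $y$ is constant.

Let $y$ be nonconstant and suppose $\mu\ge3$. Consider the $W$-invariant distribution
\[
K=\{v\perp\nabla y\ :\ (\Hess y)\,v\in\C\nabla y\}.
\]
It is the kernel of the second fundamental form of the level sets of $y$, and it is flat. To see this, write a level set as the graph of a function $g$. Then $K$ projects onto $\ker\Hess g$, which is flat by the computation in Lemma 2, and $g$ is affine along its leaves. By (\ref{sff}) and the identity $C_{\mu-1}(R-y)=C_\mu$, the distribution $K$ contains the image of $R-y$. So $2\le\dim K<l$, again contradicting Lemma 4(a). Hence $\mu=2$, and $R-y=S_PC_2$ has rank one and square zero.

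To attain the bound, choose a $W$-invariant rational function $y$, homogeneous of degree zero, such that $M=\Hess y$ is generically invertible. Such a function exists. Near a generic point, invariants of degree zero provide local coordinates on ${\bf P}(V)$, so the 2-jet of $y$ there can be prescribed. We can use the 2-jet of $u_2/u_1+\sum_{j\ge3}u_j^2/u_1^2$, in linear coordinates $u_j$ in which the point is $(1,0,\dots,0)$.

Put
\[
S_P=M^{-1},\qquad S_Q=yM^{-1}+\lambda\lambda^T .
\]
From $M\lambda=-\nabla y$ and $(\lambda,\nabla y)=0$ we get
\[
(zS_P-S_Q)^{-1}=\frac{M}{z-y}+\frac{\nabla y(\nabla y)^T}{(z-y)^2}=-\Hess\log(z-y).
\]
By Proposition 2 these matrices define a rational Toda pair. We have $R^T=y-\nabla y\,\lambda^T$, so $h_k=y^{k-1}H^{-1/2}$ is a Lenard chain. It contains two independent functions. \eop

\noindent
{\it Remark 1)} In the last example $\chi=-P\nabla y=-Q\nabla\log y$. So the bare existence of two compatible Hamiltonian formulations does not distinguish between root systems. What distinguishes them is the number of integrals that the pair generates.

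\smallskip\noindent
{\it Remark 2)} The cubic tensor (\ref{cubic}) is Poisson for every $\Phi$, and $\chi$ is its Hamiltonian vector field for $\log H$. This follows from Proposition 2, because $(\lambda\lambda^T-H)^{-1}=-\Hess\log H$. So compatibility cannot be dropped from Theorem 3.

\smallskip\noindent
{\it Remark 3)} ``Meromorphic'' cannot be replaced by ``real analytic'' in Theorems 3--5. On the real phase space $L$ is regular semisimple with real spectrum \cite{kos79}, so $\lambda$ can be chosen in the positive chamber. Then $\sum\lambda_i\,\partial_{\theta_i}\wedge\partial_{\lambda_i}$ is a real analytic invariant bracket, compatible with $\pi_1$, whose recursion operator has $n$ independent eigenvalues.

\smallskip\noindent
{\it Remark 4)} We have not treated pencils in which every bracket is degenerate, such as pencils on a phase space enlarged by Casimir variables. That problem needs a bound on the number of new variables. With $l$ of them, $c_1,\dots,c_l$, the tensor $\sum_j\pi_1\nabla I_j\wedge\partial/\partial c_j$ is Poisson, is compatible with $\pi_1$, and generates all the flows, for any integrable system. We do not know whether one Casimir variable can suffice for $F_4$, $E_6$, $E_7$ or $E_8$.

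\begin{thebibliography}{99}

\bibitem{bog76} O. I. Bogoyavlensky, On perturbations of the periodic Toda lattice, Commun. Math. Phys. {\bf 51} (1976), 201--209.

\bibitem{kos79} B. Kostant, The solution to a generalized Toda lattice and representation theory, Adv. Math. {\bf 34} (1979), 195--338.

\bibitem{dam90} P. A. Damianou, Master symmetries and $R$-matrices for the Toda lattice, Lett. Math. Phys. {\bf 20} (1990), 101--112.

\bibitem{das} A. Das and S. Okubo, A systematic study of the Toda lattice, Ann. Phys. {\bf 190} (1989), 215--232.

\bibitem{fer93} R. L. Fernandes, On the master symmetries and bi-Hamiltonian structure of the Toda lattice, J. Phys. A {\bf 26} (1993), 3797--3803.

\bibitem{fg} L. Faybusovich and M. Gekhtman, Poisson brackets on rational functions and multi-Hamiltonian structure for integrable lattices, Phys. Lett. A {\bf 272} (2000), 236--244.

\bibitem{dam94} P. A. Damianou, Multiple Hamiltonian structures for Toda-type systems, J. Math. Phys. {\bf 35} (1994), 5511--5541; arXiv:1410.0191.

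\bibitem{dam00} P. A. Damianou, Multiple Hamiltonian structures for Toda systems of type $A$-$B$-$C$, Regul. Chaotic Dyn. {\bf 5} (2000), 17--32.

\bibitem{ndc} J. M. Nunes da Costa and P. A. Damianou, Toda systems and exponents of simple Lie groups, Bull. Sci. Math. {\bf 125} (2001), 49--69.

\bibitem{dk} P. A. Damianou and S. P. Kouzaris, Bogoyavlensky--Toda systems of type $D_N$, J. Phys. A {\bf 36} (2003), 1385--1399.

\bibitem{dam04} P. A. Damianou, Multiple Hamiltonian structure of Bogoyavlensky--Toda lattices, Rev. Math. Phys. {\bf 16} (2004), 175--241; arXiv:nlin/0608018.

\bibitem{tsi} A. V. Tsiganov, Multisymplectic structure of nonintegrable H\'enon--Heiles system, arXiv:2502.03786.

\bibitem{bmt} R. Brouzet, P. Molino and F. J. Turiel, G\'eom\'etrie des syst\`emes bihamiltoniens, Indag. Math. {\bf 4} (1993), 269--296.

\bibitem{fer94} R. L. Fernandes, Completely integrable bi-Hamiltonian systems, J. Dynam. Differential Equations {\bf 6} (1994), 53--69.

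\bibitem{bb} H. Boualem and R. Brouzet, Generically, Arnold--Liouville systems cannot be bi-Hamiltonian, SIGMA {\bf 17} (2021), 096.

\bibitem{bog96} O. I. Bogoyavlenskij, Theory of tensor invariants of integrable Hamiltonian systems. I. Incompatible Poisson structures, Commun. Math. Phys. {\bf 180} (1996), 529--586.

\bibitem{magri} F. Magri, A simple model of the integrable Hamiltonian equation, J. Math. Phys. {\bf 19} (1978), 1156--1162.

\bibitem{kos63} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem{kos78} B. Kostant, On Whittaker vectors and representation theory, Invent. Math. {\bf 48} (1978), 101--184.

\bibitem{sol} L. Solomon, Invariants of finite reflection groups, Nagoya Math. J. {\bf 22} (1963), 57--64.

\bibitem{st} G. C. Shephard and J. A. Todd, Finite unitary reflection groups, Canad. J. Math. {\bf 6} (1954), 274--304.

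\bibitem{crooks} P. Crooks, Kostant--Toda lattices and the universal centralizer, arXiv:1904.02842.

\bibitem{feher} L. Feh\'er, Action-angle map and duality for the open Toda lattice in the perspective of Hamiltonian reduction, arXiv:1312.0404.

\bibitem{zig} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, Funct. Anal. Appl. {\bf 16} (1982), 181--189.

\bibitem{chirka} E. M. Chirka, {\it Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\end{thebibliography}

\end{document}
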